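\documentclass[preprint,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Boundary conditions at a thin membrane that generate almost Markovian normal diffusion: optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boundary conditions with memory can make normal diffusion violate the Bachelier--Smoluchowski--Chapman--Kolmogorov (BSCK) equation. Known criteria and classifications decide when this equation holds exactly. We determine what follows when it holds up to an error $\varepsilon$ in total variation, for arbitrary memory kernels that give a nonnegative propagator of mass at most one. For a half-space, and for a membrane with continuous flux and detailed balance, the propagator stays within $C\varepsilon$ of a single Markovian membrane model at all times. Without detailed balance the bound on a time window $[t_1,t_2]$ is $C\varepsilon[1+\ln(t_2/t_1)]$. If the membrane can also absorb or retain particles, it is $C[\sqrt{\varepsilon}+\varepsilon\ln(t_2/t_1)]$. The constant $C$ is absolute, and explicit membranes show that all three orders are optimal. In particular, a membrane can satisfy the BSCK equation to any prescribed accuracy at all times and still be at a distance of order one from every Markovian membrane.
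\end{abstract}

\maketitle

\section{Introduction\label{Sec1}}

In models of transport through cell walls, tissue barriers and dialysis filters, the barrier is usually replaced by boundary conditions for the diffusion equation. Trapping and multistage reactions at the barrier make these conditions nonlocal in time \cite{tk,kd}. The particle may then have memory, although its motion in the bulk is ordinary diffusion. It is useful to know how much is lost when such a membrane is described by a memoryless model.

The standard test of memory is the Bachelier--Smoluchowski--Chapman--Kolmogorov (BSCK) equation
\begin{equation}\label{bsck}
P(x,t+u|x_0)=\int_{-\infty}^{\infty}dz\,P(x,t|z)P(z,u|x_0),
\end{equation}
which holds for the propagator of every time-homogeneous Markov process. Koszto{\l}owicz \cite{tk} reduced Eq.~(\ref{bsck}) for a thin membrane to nonlinear differential equations for the Laplace transforms of the boundary kernels. He solved them for a half-space, for continuous flux and in other special cases. He also proposed the defect of Eq.~(\ref{bsck}) as a measure of the broken semi-group property, and asked whether it measures non-Markovianity.

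The exactly Markovian boundary conditions are well understood. Feller classified them for a half-line \cite{feller,im}. On two half-lines they include skew Brownian motion \cite{hs}, snapping out Brownian motion \cite{lejay} and the limits connecting them \cite{br}. Erhard, Franco and Muricy \cite{efm} recently classified the strong Markov processes of this kind. Encounter-based models, in turn, provide large families of non-Markovian walls and membranes \cite{greb,bress}. These works do not say what an \emph{approximate} version of Eq.~(\ref{bsck}) implies, although only an approximate version can be tested.

A second way to measure memory is the distance to the nearest Markovian model, an idea familiar from open quantum systems \cite{wolf,rhp}. A small distance implies a small defect. The converse is a stability problem of Hyers--Ulam type \cite{hyers}. Such problems have been studied for ordinary differential equations, including the scalar logistic equation \cite{prv,bdop}, and for a single almost idempotent channel, where fractional powers of the defect occur \cite{kitaev,llr}. We know of no earlier converse for diffusion with boundary memory.

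In this paper we prove the converse and find its optimal form. We distinguish three classes of systems:
\begin{itemize}
\item[(a)] a half-space, or a membrane with continuous flux and detailed balance;
\item[(b)] a membrane with continuous flux;
\item[(c)] an arbitrary membrane.
\end{itemize}
Suppose that the defect of Eq.~(\ref{bsck}) is at most $\varepsilon\le1$, and put $L=\ln(t_2/t_1)$. We show that the largest possible distance to the nearest Markovian membrane on the window $t_1\le t\le t_2$ equals, up to absolute constant factors, $\min\{1,F(\varepsilon,L)\}$, where
\begin{equation}\label{F}
F(\varepsilon,L)=
\begin{cases}
\varepsilon & \text{in class (a)},\\
\varepsilon(1+L) & \text{in class (b)},\\
\sqrt{\varepsilon}+\varepsilon L & \text{in class (c)}.
\end{cases}
\end{equation}
The bounds hold in the time domain and are uniform in the starting point. They assume nothing about the form or decay of the kernels. The case $\varepsilon=0$ gives all probabilistic solutions of the criterion of Ref.~\cite{tk}.

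Section \ref{Sec2} defines the two measures. In Sec.~\ref{Sec3} we encode the boundary conditions in a $2\times2$ matrix and describe the Markovian membranes. In Sec.~\ref{Sec4} we derive the bounds, first for Laplace transforms and then in the time domain, and show that they are optimal. Section \ref{Sec5} discusses their meaning and scope.

\section{Defect of the BSCK equation in terms of the Laplace transform\label{Sec2}}

We choose units in which the diffusion coefficient is $1$, which does not affect the distances below. Let $P_t$ be the integral operator with kernel $P(x,t|x_0)$. We use the total variation norm
\begin{equation}\label{norm}
\|K\|=\sup_{x_0}\int dx\,|K(x|x_0)|,
\end{equation}
which is submultiplicative. For matrices, $\|\cdot\|$ is the largest column sum of absolute values. Throughout, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

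The defect of the BSCK equation is
\begin{equation}\label{eps}
\varepsilon=\sup_{t,u>0}\|P_{t+u}-P_tP_u\|.
\end{equation}
Write $\hat P(s)=\int_0^\infty dt\,{\rm e}^{-st}P_t$. Transforming $P_{t+u}-P_tP_u$ in both time variables gives
\begin{equation}\label{R}
\hat R(s,s')=\frac{\hat P(s)-\hat P(s')}{s'-s}-\hat P(s)\hat P(s'),
\qquad
\|\hat R(s,s')\|\le\frac{\varepsilon}{{\rm Re}\,s\;{\rm Re}\,s'}.
\end{equation}
The diagonal value $\hat R(s,s)=-d\hat P/ds-\hat P^2$ is the function $\hat R$ of Ref.~\cite{tk}. Its dimensionless size is
\begin{equation}\label{delta}
\delta=2\sup_{s>0}s^2\|\hat R(s,s)\|\le2\varepsilon.
\end{equation}

The distance from Markovian behaviour on a time window is
\begin{equation}\label{dist}
d(t_1,t_2)=\inf_Q\;\sup_{t_1\le t\le t_2}\|P_t-Q_t\|.
\end{equation}
Here $Q$ runs over the \emph{Markovian membranes}, that is, the admissible propagators of Sec.~\ref{Sec3} that satisfy Eq.~(\ref{bsck}). We write $d_\infty$ when the supremum is over all $t>0$. If $\Delta_t=P_t-Q_t$, then $P_{t+u}-P_tP_u=\Delta_{t+u}-\Delta_tP_u-Q_t\Delta_u$. Hence
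\begin{equation}\label{easy}
\varepsilon\le3d_\infty.
\end{equation}

\section{Boundary conditions at a thin membrane in matrix form\label{Sec3}}

The membrane is at $x=0$. The indices $i,j\in\{-,+\}$ are the signs of $x$ and $x_0$, and $k=\sqrt s$. Let $P^0$ be the propagator for a fully absorbing wall. It vanishes for $i\ne j$, and for $i=j$ its transform is $({\rm e}^{-k|x-x_0|}-{\rm e}^{-k(|x|+|x_0|)})/2k$.

For any other membrane, $\hat P-\hat P^0$ is a decaying solution of the homogeneous equation, so it is a multiple of ${\rm e}^{-k|x|}$ on each side. At the membrane $\hat P^0$ vanishes and carries the inward flux ${\rm e}^{-k|x_0|}$. Homogeneous linear relations between the boundary values of $\hat P$ and of the flux $\hat J=-\partial_x\hat P$ therefore give, whenever they determine the solution,
\begin{equation}\label{form}
\hat P(x,s|x_0)=\hat P^0(x,s|x_0)+\frac{M_{ij}(s)}{k}\,{\rm e}^{-k(|x|+|x_0|)}.
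\end{equation}
The coefficients of these relations may depend on $s$ and on $j$.

We call $P$ \emph{admissible} if it is continuous and nonnegative for $t>0$ and $x,x_0\ne0$, satisfies $\int dx\,P\le1$, and has a transform of the form (\ref{form}) for all $s>0$. Missing mass represents particles absorbed by the membrane or held inside it. Admissibility is our only standing assumption.

The matrix $M$ is analytic for ${\rm Re}\,s>0$. For real $s$, the integral of $s\hat P$ over side $i$ tends to $M_{ij}$ as $x_0\to0$. Thus $M$ is \emph{substochastic}: its entries are nonnegative and its column sums are at most $1$. For two admissible propagators and $s>0$,
\begin{equation}\label{iso}
s\|\hat P(s)-\hat Q(s)\|=\|M(s)-M_Q(s)\|.
\end{equation}

\subsection{Diffusion in a half-space}

The condition $\hat J(0^-)=\hat\Phi(s)\hat P(0^-)$ gives $M_{--}=k/(k+\hat\Phi)$. We treat this system as a membrane with $M={\rm diag}(M_{--},0)$. The added half-line is decoupled and contributes no defect.

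\subsection{Diffusion in an unbounded system}

The conditions of Ref.~\cite{tk} are $\hat P(0^+)=\hat\Phi_1\hat P(0^-)$ and $\hat J(0^+)=\hat\Xi_1\hat J(0^-)$ for $x_0<0$, together with their mirror images with kernels $\hat\Phi_2,\hat\Xi_2$ for $x_0>0$. They give
\begin{equation}\label{PhiXi}
M_{--}=\frac{\hat\Xi_1}{\hat\Phi_1+\hat\Xi_1},\quad
M_{+-}=\hat\Phi_1M_{--},\quad
M_{++}=\frac{\hat\Xi_2}{\hat\Phi_2+\hat\Xi_2},\quad
M_{-+}=\hat\Phi_2M_{++}.
\end{equation}
The flux is continuous exactly when both column sums of $M$ equal $1$. Detailed balance means that $P(x,t|x_0)w_j=P(x_0,t|x)w_i$ for some constants $w_\pm>0$. This is equivalent to $M_{+-}w_-=M_{-+}w_+$ for all $s$.

\subsection{The defect in matrix form}

Put $G(s)=M(s)/k$ and $k'=\sqrt{s'}$, and insert Eq.~(\ref{form}) into Eq.~(\ref{R}). The terms containing only $P^0$ cancel. For the others we use
\[
\int_0^\infty dz\,\hat P^0(x,s'|z)\,{\rm e}^{-kz}=\frac{{\rm e}^{-kx}-{\rm e}^{-k'x}}{s'-s},\qquad x>0,
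\]
and the symmetry of $\hat P^0$. The kernel of $\hat R(s,s')$ is then
\begin{equation}\label{Rker}
\frac{{\rm e}^{-k|x|-k'|x_0|}}{k+k'}
\left[\frac{G(s)-G(s')}{k'-k}-G(s)G(s')\right]_{ij}.
\end{equation}
Let $\tau=\ln k$ and let a dot denote $d/d\tau$. For $s'=s$, Eq.~(\ref{Rker}) becomes $-E_{ij}{\rm e}^{-k(|x|+|x_0|)}/2k^3$, where
\begin{equation}\label{logistic}
\dot M=M-M^2+E,\qquad \sup_\tau\|E\|=\delta.
\end{equation}
An almost Markovian membrane is therefore an approximate solution of the matrix logistic equation.

With Eq.~(\ref{PhiXi}), the condition $E=0$ reads
\[
2s\hat\Phi_1'=\frac{\hat\Phi_1\hat\Xi_2(\hat\Phi_1\hat\Phi_2-1)}{\hat\Phi_2+\hat\Xi_2},\qquad
2s\hat\Xi_1'=\frac{\hat\Phi_2\hat\Xi_1(1-\hat\Xi_1\hat\Xi_2)}{\hat\Phi_2+\hat\Xi_2},
\]
and the same with $1\leftrightarrow2$. This is the criterion of Ref.~\cite{tk}. The arXiv version of that paper has an extra factor $(\hat\Phi_1+\hat\Xi_1)/(1+\hat\Xi_1)$ in the second equation, which our calculation does not give. The factor has no effect for continuous flux.

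\subsection{Markovian membranes\label{Sec3d}}

Every $2\times2$ matrix can be written uniquely as
\begin{equation}\label{coord}
B=\begin{pmatrix}\lambda_++\kappa_+&\lambda_+\\ \lambda_-&\lambda_-+\kappa_-\end{pmatrix},
\qquad
\det B=\lambda_+\kappa_-+\lambda_-\kappa_++\kappa_-\kappa_+.
\end{equation}
We call $\lambda_\pm(B)$ and $\kappa_\pm(B)$ its coordinates. Their sum is ${\rm tr}\,B$, and column $j$ sums to ${\rm tr}\,B-\kappa_j$. Let $\mathcal K$ be the cone of matrices whose four coordinates are nonnegative. Consider
\begin{equation}\label{MQ}
M_Q=\frac{\alpha_0k^2I+kB_0}{\alpha_0k^2+k\,{\rm tr}\,B_0+\beta_0},
\qquad \alpha_0,\beta_0\ge0,\quad B_0\in\mathcal K,\quad\det B_0=\alpha_0\beta_0,
\end{equation}
where the parameters are not all zero. In each of the following cases $M_Q=k\int_0^\infty d\ell\,{\rm e}^{-k\ell}S(\ell)$ for a semi-group $S(\ell)$ of substochastic matrices.

If $\alpha_0>0$, normalize $\alpha_0=1$ and let $\Lambda$ be the adjugate of $B_0$. Then $M_Q=k(kI+\Lambda)^{-1}$ and $S(\ell)={\rm e}^{-\ell\Lambda}$. The boundary conditions are
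\begin{equation}\label{BC}
\begin{aligned}
J(0^-)&=(\lambda_-+\kappa_-)P(0^-)-\lambda_+P(0^+),\\
J(0^+)&=\lambda_-P(0^-)-(\lambda_++\kappa_+)P(0^+),
\end{aligned}
\end{equation}
with permeabilities $\lambda_\pm$ and absorption rates $\kappa_\pm$. If $\alpha_0=0$ and $B_0\ne0$, normalize ${\rm tr}\,B_0=1$. Then $B_0^2=B_0$ and $S(\ell)={\rm e}^{-\beta_0\ell}B_0$, a case that includes skew Brownian motion. In the remaining case $S=0$. All these models are non-sticky members of the known families \cite{lejay,efm}, or limits of them.

Introduce
\[
h(a,t)=\frac{a\,{\rm e}^{-a^2/4t}}{2\sqrt{\pi t^3}},\qquad
H(a,t)=\int_a^\infty da'\,h(a',t)=\frac{{\rm e}^{-a^2/4t}}{\sqrt{\pi t}},
\]
whose transforms are ${\rm e}^{-ka}$ and ${\rm e}^{-ka}/k$. The propagator belonging to $M_Q$ has the local-time representation (compare \cite{greb,bress})
\begin{equation}\label{Q}
Q(x,t|x_0)=P^0(x,t|x_0)+\int_0^\infty d\ell\,S_{ij}(\ell)\,h(|x|+|x_0|+\ell,t).
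\end{equation}
It is nonnegative, and its mass does not exceed that for $S=I$, which is the reflecting wall. Hence it is admissible. Moreover,
\begin{equation}\label{smooth}
\|\partial_t^nQ_t\|\le\|\partial_t^nP_t^0\|+\int_0^\infty da\,a\,|\partial_t^nh(a,t)|\le C_nt^{-n},
\end{equation}
with $C_n$ independent of the parameters. Since $M_Q/k$ is the Laplace transform of a semi-group, the bracket in Eq.~(\ref{Rker}) vanishes. By uniqueness of the Laplace transform and continuity, $Q$ satisfies Eq.~(\ref{bsck}).

\section{When fundamental solutions almost meet the BSCK equation\label{Sec4}}

\subsection{Bounds in terms of the Laplace transform\label{Sec4a}}

Fix $\tau_0$. We look for a matrix of the form (\ref{MQ}) that stays close to $M$. The exact solution of the logistic equation through $M(\tau_0)$ will not do, since it may separate from $M$ exponentially and need not remain substochastic.

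In this subsection $\delta>0$ is any upper bound on $\|E\|$. We may assume that it is smaller than a suitable absolute constant, because $\|M-M_Q\|\le2$ always holds.

\subsubsection{Three ranges of the Laplace parameter}

As is usual for Riccati equations, we pass to minors. Put
\[
\alpha=\det M,\quad\beta=\det(I-M),\quad B=M-\alpha I,\quad b={\rm tr}\,B,\quad T={\rm tr}\,M.
\]
Then $T=1+\alpha-\beta$, $b=1-\alpha-\beta$ and $\det B=\alpha\beta$. Equation (\ref{logistic}) and $M^2=TM-\alpha I$ give
\begin{equation}\label{minors}
\dot\alpha=(2-T)\alpha+O(\delta),\quad
\dot B=(1-T)B+O(\delta),\quad
\dot\beta=-T\beta+O(\delta).
\end{equation}
A substochastic $2\times2$ matrix has real eigenvalues in $[-1,1]$, so $\beta\ge0$ and $b^2\ge4\alpha\beta$. Column $j$ of $M$ sums to $1-\beta-\kappa_j(B)$, so
\begin{equation}\label{pos}
\lambda_j(B)\ge0,\qquad\kappa_j(B)\ge-\beta.
\end{equation}
We also have $\alpha\ge-C\delta$. Indeed, for $\alpha<0$ we have $2-T=1-\alpha+\beta\ge1$ and hence $\dot\alpha\le\alpha+C\delta$. A value below $-C\delta$ would make $\alpha$ unbounded.

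The trace obeys
\[
\dot T=T(1-T)+2\alpha+O(\delta)=(2-T)(T-1)+2\beta+O(\delta).
\]
Thus $\dot T>0$ at $T=1/2$ and at $T=3/2$. The set $\mathcal I=\{\tau:1/2\le T\le3/2\}$ is therefore either empty or a closed interval with endpoints $-\infty\le\tau_-\le\tau_+\le\infty$. We have $T<1/2$ to its left and $T>3/2$ to its right.

In the two outer ranges the equation can be made linear. For $T\ge3/2$ we have $\alpha\ge1/2$, and for $T\le1/2$ we have $\beta\ge1/3$. The following inverses are therefore bounded, and
\begin{equation}\label{outer}
\begin{aligned}
\frac{d}{d\tau}M^{-1}&=I-M^{-1}+O(\delta) &&(T\ge3/2),\\
\frac{d}{d\tau}(I-M)^{-1}&=(I-M)^{-1}-I+O(\delta) &&(T\le1/2).
\end{aligned}
\end{equation}
If $\mathcal I$ is empty, one of these equations holds on the whole axis. Boundedness then forces $M=I+O(\delta)$ or $M=O(\delta)$, and we take $M_Q=I$ or $M_Q=0$. From now on $\mathcal I$ is not empty.

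On $\mathcal I$ we have $(1-b)^2=(\alpha-\beta)^2+4\alpha\beta\le1/4+b^2$, so $b\ge3/8$. The variables $X=\alpha/b$, $Y=\beta/b$ and $N=B/b$ are bounded there. They satisfy ${\rm tr}\,N=1$, $\det N=XY$ and
\begin{equation}\label{middle}
M=\frac{XI+N}{X+1+Y},\qquad
\dot X=X+O(\delta),\quad\dot Y=-Y+O(\delta),\quad\dot N=O(\delta).
\end{equation}
We fix the growing variable at the right end and the decaying one at the left end. Put $\alpha_0=X(\tau_+){\rm e}^{-\tau_+}$ and $\beta_0=Y(\tau_-){\rm e}^{\tau_-}$, with the value $0$ at an infinite endpoint. Both numbers are nonnegative. We integrate $X$ backward and $Y$ forward, using boundedness at an infinite endpoint. On all of $\mathcal I$ this gives
\begin{equation}\label{XY}
X=\alpha_0k+O(\delta),\quad Y=\beta_0/k+O(\delta),\quad\det N=q+O(\delta),\qquad q=\alpha_0\beta_0.
\end{equation}

Let $\bar\tau$ denote the point of $\mathcal I$ nearest to $\tau$. Suppose that we have found a matrix $B_0$ with
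\begin{equation}\label{round}
B_0\in\mathcal K,\qquad\det B_0=q,\qquad\|B_0-N(\bar\tau_0)\|\le\zeta\le1/4.
\end{equation}
Define $M_Q$ by Eq.~(\ref{MQ}). We claim that for every $\tau$
\begin{equation}\label{master}
\|M(\tau)-M_Q(\tau)\|\le C\big(\delta+\|N(\bar\tau)-B_0\|\big)
\le C\big(\delta+\zeta+\delta|\tau-\tau_0|\big).
\end{equation}
The second inequality follows from $\dot N=O(\delta)$ and $|\bar\tau-\bar\tau_0|\le|\tau-\tau_0|$. On $\mathcal I$, the first follows from Eqs.~(\ref{middle}) and (\ref{XY}), since ${\rm tr}\,B_0\ge1/2$.

For $\tau>\tau_+$, put $r_+=\delta+\|N(\tau_+)-B_0\|$. There is nothing to prove unless $r_+$ is small. In that case $\det M_Q(\tau_+)\ge1/4$, and $Z=M_Q^{-1}-M^{-1}$ is $O(r_+)$ at $\tau_+$. By Eq.~(\ref{outer}), $\dot Z=-Z+O(\delta)$. Hence $Z$, and with it $M-M_Q=MZM_Q$, remains $O(r_+)$. For $\tau<\tau_-$ the same argument applies to $(I-M)^{-1}$, integrated backward. This proves Eq.~(\ref{master}), and it remains to construct $B_0$.

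\subsubsection{Half-space and continuous flux}

In a half-space $\alpha=0$, so $q=0$ and $N={\rm diag}(1,0)\in\mathcal K$ is constant. We take $B_0=N$.

For continuous flux $\beta=0$ and $\kappa_\pm(B)=0$. Thus $N\in\mathcal K$ and $\det N=q=0$, and we take $B_0=N(\bar\tau_0)$, with $\zeta=0$. Detailed balance fixes the ratio of $\lambda_-(N)$ and $\lambda_+(N)$. Their sum is $1$, so $N$ is then constant.

In class (a), therefore, the middle expression in Eq.~(\ref{master}) is $C\delta$.

\subsubsection{Arbitrary membrane}

In general $N$ need not lie in $\mathcal K$. We first move to a point where it almost does. Let $\tau_*=\min\{\bar\tau_0+\ln(1/\delta),\tau_+\}$. Then $N(\tau_*)-N(\bar\tau_0)=O(\delta\ln(1/\delta))=O(\sqrt\delta)$. We show that
\begin{equation}\label{kappa}
\kappa_j(N(\tau_*))\ge-C\eta,\qquad\eta=\sqrt{\delta(q+\delta)}.
\end{equation}

If $\tau_*<\tau_+$, Eq.~(\ref{middle}) gives $Y(\tau_*)=O(\delta)$, and Eq.~(\ref{pos}) gives the result. If $\tau_*=\tau_+$, consider $U=\kappa_j(B)/\alpha$ and $V=\beta/\alpha$ for $\tau\ge\tau_+$. By Eqs.~(\ref{minors}) and (\ref{pos}),
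\[
\dot U=-U+O(\delta),\qquad\dot V=-2V+O(\delta),\qquad U+V\ge0.
\]
Evaluating the last inequality at $\tau_++\ell$, we get
\[
U(\tau_+)\ge-V(\tau_+){\rm e}^{-\ell}-C\delta\,{\rm e}^{\ell},\qquad\ell\ge0.
\]
At $\tau_+$ we have $X\ge1/2$, so $V=XY/X^2\le C(q+\delta)$. The choice ${\rm e}^{2\ell}=1+q/\delta$ proves Eq.~(\ref{kappa}), because $\kappa_j(N)=XU$.

Replace the negative coordinates of $N(\tau_*)$ by zero. This changes the matrix by $O(\eta)$ and gives $N'\in\mathcal K$ with ${\rm tr}\,N'\ge1$ and $q'=\det N'=q+O(\eta)$. Note that $\eta=O(\sqrt\delta)$, since $q$ is bounded. Finally we correct the determinant.

If $q'\le q$, we add $yI$ with $y\ge0$. The determinant becomes $q'+y\,{\rm tr}\,N'+y^2$ and reaches $q$ at some $y\le q-q'=O(\eta)$.

If $q'>q$, we replace each coordinate $\xi$ of $N'$ by $\max\{\xi-y,0\}$. By Eq.~(\ref{coord}), the determinant $\mathcal D(y)$ is a sum of three products $\xi\xi'$. While such a product is positive, it decreases at the rate $\xi+\xi'\ge2\sqrt{\xi\xi'}$. Hence $-d\mathcal D/dy\ge2\sqrt{\mathcal D}$, and the value $q$ is reached at some $y\le\sqrt{q'}-\sqrt q$. Since $q'\le q+C(\sqrt{\delta q}+\delta)$, we have $y=O(\sqrt\delta)$.

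In both cases Eq.~(\ref{round}) holds with $\zeta=C\sqrt\delta$. Collecting the three classes, we have found $M_Q$ such that
\begin{equation}\label{laplace}
\|M(\tau)-M_Q(\tau)\|\le C\,F(\delta,|\tau-\tau_0|)\quad\text{for all }\tau.
\end{equation}

\subsubsection{Vanishing defect}

If $E\equiv0$, Eq.~(\ref{laplace}) applies with every $\delta>0$. The parameters in Eq.~(\ref{MQ}), normalized by $\alpha_0+{\rm tr}\,B_0+\beta_0=1$, form a compact set. Letting $\delta\to0$ along a subsequence shows that $M$ itself has the form (\ref{MQ}). Thus the condition $\hat R(s,s)\equiv0$ is sufficient as well as necessary for Eq.~(\ref{bsck}), and Eq.~(\ref{MQ}) lists all Markovian membranes.

\subsection{Bounds in the time domain\label{Sec4b}}

Closeness of Laplace transforms on the real axis does not in general imply closeness of the originals. Here it does, because the approximate BSCK equation passes the smoothness of $Q$ on to $P$. Put
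\[
\Delta_t=P_t-Q_t,\qquad\rho(t)=\varepsilon+\|M-M_Q\|_{s=1/t}.
\]
We will prove
\begin{equation}\label{rec}
\|\Delta_t\|\le C\rho(t)+\frac12\sup_{t/3\le v\le2t/3}\|\Delta_v\|.
\end{equation}
Diffusive rescaling preserves admissibility, the norm and $\varepsilon$. It is therefore enough to treat $t=1$, and we write $\rho=\rho(1)$.

\subsubsection{Complex Laplace parameter}

Let $s=1+{\rm i}\omega$. Subtracting Eq.~(\ref{R}) for $Q$ from that for $P$, with $s'=1$, gives
\[
\hat\Delta(s)\,[1+{\rm i}\omega\hat Q(1)]=[1-{\rm i}\omega\hat P(s)]\,\hat\Delta(1)-{\rm i}\omega\hat R(s,1).
\]
Since $Q$ has no defect, $[1+{\rm i}\omega\hat Q(1)][1-{\rm i}\omega\hat Q(s)]=1$. Using $\|\hat P(s)\|,\|\hat Q(s)\|\le1$ and Eqs.~(\ref{R}) and (\ref{iso}), we obtain
\begin{equation}\label{line}
\|\hat\Delta(1+{\rm i}\omega)\|\le(1+|\omega|)^2\rho.
\end{equation}

By Eq.~(\ref{form}), on each side $\hat\Delta(x,s|z)$ depends on $z$ only through the factor ${\rm e}^{-k|z|}$, and ${\rm Re}\,k\ge\sqrt{|\omega|/2}$. For $|z|\ge\theta>0$ the inversion integral converges absolutely. For $0<v\le1$ it gives
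\begin{equation}\label{far}
\int dx\,|\Delta(x,v|z)|\le\frac{{\rm e}\rho}{2\pi}\int d\omega\,(1+|\omega|)^2{\rm e}^{-\theta\sqrt{|\omega|/2}}=C_\theta\rho.
\end{equation}
This estimate degenerates as $\theta\to0$, so starting points near the membrane need a further step.

\subsubsection{Averaging over the intermediate time}

Fix a smooth probability density $\varphi$ supported in $[1/3,2/3]$. By Eq.~(\ref{eps}),
\begin{equation}\label{split}
\Delta_1=\int du\,\varphi(u)\,\Delta_{1-u}P_u+\int du\,\varphi(u)\,Q_{1-u}\Delta_u+O(\varepsilon).
\end{equation}

In the first integral we split the intermediate position $z$ at $|z|=\theta$. By Eq.~(\ref{far}), the region $|z|\ge\theta$ contributes at most $C_\theta\rho$. Since $P\ge0$ and $\hat P(z,1|x_0)\le3/2$, the weight of the other region is
\[
\int du\,\varphi(u)\int_{-\theta}^{\theta}dz\,P(z,u|x_0)
\le C\int_{-\theta}^{\theta}dz\,\hat P(z,1|x_0)\le C\theta.
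\]
We choose the absolute constant $\theta$ so that this weight is at most $1/2$. This region then gives the last term of Eq.~(\ref{rec}).

For the second integral, put $W(u)={\rm e}^u\varphi(u)Q_{1-u}$ and $\widetilde W(\omega)=\int du\,{\rm e}^{{\rm i}\omega u}W(u)$. Four integrations by parts and Eq.~(\ref{smooth}) give $\|\widetilde W(\omega)\|\le C(1+|\omega|)^{-4}$. By Fourier inversion the integral equals
\[
\frac1{2\pi}\int d\omega\,\widetilde W(\omega)\,\hat\Delta(1+{\rm i}\omega),
\]
whose norm is at most $C\rho$ by Eq.~(\ref{line}). This proves Eq.~(\ref{rec}).

Now take $Q$ from Eq.~(\ref{laplace}) with $\tau_0=-\frac12\ln t_0$. Since $\delta\le2\varepsilon\le4$, we have $\rho(t)\le CF(\varepsilon,|\ln(t/t_0)|)$. Iterating Eq.~(\ref{rec}) and using $\|\Delta_v\|\le2$, we get
\[
\|\Delta_t\|\le C\sum_{n\ge0}2^{-n}F\big(\varepsilon,|\ln(t/t_0)|+n\ln3\big).
\]
Summing the series gives the main result.

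\emph{There is an absolute constant $C$ with the following property. For every admissible $P$ and every $t_0>0$ there is a Markovian membrane $Q$ of the same class such that}
\begin{equation}\label{main}
\|P_t-Q_t\|\le C\,F\big(\varepsilon,|\ln(t/t_0)|\big)\qquad\text{for all }t>0.
\end{equation}
\emph{In particular, $d(t_1,t_2)\le CF(\varepsilon,L)$. In class (a), by Eq.~(\ref{easy}),}
\begin{equation}\label{equiv}
\varepsilon/3\le d_\infty\le C\varepsilon.
\end{equation}

\subsection{Optimality of the bounds\label{Sec4c}}

Let $H_t$ be the operator on a half-line with kernel $H(|x|+|x_0|,t)$, so that $\|H_t\|\le1$. The absorbing propagator $P^0_t$ and the reflecting propagator $P^0_t+H_t$ are both semi-groups. Hence
\begin{equation}\label{HH}
H_{t+u}=P_t^0H_u+H_t(P_u^0+H_u).
\end{equation}
A constant substochastic matrix $M=A$ gives the admissible propagator $P^0_t+AH_t$. By Eq.~(\ref{HH}) its defect operator is $(A-A^2)H_tH_u$, so
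\begin{equation}\label{const}
\varepsilon\le\|A-A^2\|.
\end{equation}

For a Markovian membrane, let $x_0\to0$ in Eq.~(\ref{Q}) and integrate over each side. This gives the substochastic matrix $m(t)=\int_0^\infty d\ell\,S(\ell)H(\ell,t)$, and
\begin{equation}\label{occ}
\|A-m(t)\|\le\|P_t^0+AH_t-Q_t\|.
\end{equation}
The matrices $m(t)$ commute with each other and with $M_Q$. The eigenvalues of $S(\ell)$ are ${\rm e}^{-\nu\ell}$ with $\nu\in[0,\infty]$. The corresponding eigenvalues of $m(t)$ and of $M_Q(s=1/t)$ are
\begin{equation}\label{eig}
f(z)={\rm e}^{z^2}{\rm erfc}\,z\quad\text{and}\quad\frac1{1+z},\qquad z=\nu\sqrt t.
\end{equation}
In particular, $\det m(t)\ge0$.

\subsubsection{Continuous flux with detailed balance}

For $0<r\le1$ take
\[
A=\frac12\begin{pmatrix}1-r&1+r\\1+r&1-r\end{pmatrix}.
\]
Then $\varepsilon\le r+r^2\le2r$ and $\det A=-r$. For matrices of norm at most $1$, $|\det A-\det m|\le2\|A-m\|$. Thus, for every Markovian membrane and every $t$,
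\begin{equation}\label{low1}
\|P_t-Q_t\|\ge r/2.
\end{equation}

\subsubsection{Continuous flux with a slowly changing asymmetry}

For $\sigma>0$ let $p(t)=\min\{1,\max\{0,\frac\sigma2\ln(t/t_1)\}\}$, and let $\Pi(t)$ be the matrix with both columns equal to $(1-p(t),p(t))^{\rm T}$. Then
\[
\Pi(t)\Pi(u)=\Pi(t),\qquad\|\Pi(t)-\Pi(u)\|=2|p(t)-p(u)|\le\sigma|\ln(t/u)|.
\]
Define
\begin{equation}\label{drift}
P(x,t|x_0)=P^0(x,t|x_0)+\int_0^tdv\,\frac{\Pi_{ij}(v)}{\sqrt{\pi v}}\,h(|x|+|x_0|,t-v).
\end{equation}
This propagator is nonnegative and has the form (\ref{form}) with unit column sums. It is therefore admissible and has continuous flux. It can be viewed as a time-inhomogeneous skew Brownian motion \cite{em} whose clock starts at the first contact with the membrane.

We compare it with $\bar P_t=P^0_t+\Pi(t)H_t$, obtained by replacing $\Pi(v)$ with $\Pi(t)$ in Eq.~(\ref{drift}):
\begin{equation}\label{frozen}
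\|P_t-\bar P_t\|\le\sigma\int_0^t\frac{\ln(t/v)\,dv}{\pi\sqrt{v(t-v)}}=\sigma\ln4.
\end{equation}
By Eq.~(\ref{HH}),
\[
\bar P_t\bar P_u-\bar P_{t+u}
=[\Pi(u)-\Pi(t+u)]\,P_t^0H_u+[\Pi(t)-\Pi(t+u)]\,H_t(P_u^0+H_u).
\]
The mass of $P_t^0H_u$ is the probability that a Brownian particle visits the origin before time $u$ but not during $(u,u+t)$. It is largest for $x_0\to0$, because $H_u$ is. The mass of $H_t(P_u^0+H_u)$ is the probability of a visit during $(u,u+t)$. As a function of $x_0$ this is a convolution of two symmetric unimodal functions, so it too is largest for $x_0\to0$.

L\'evy's arcsine law for the last zero now bounds the two norms by $\frac2\pi\arcsin\sqrt y\le\sqrt y$, with $y=u/(t+u)$ and $y=t/(t+u)$, respectively. Since $\sqrt y\ln(1/y)\le2/{\rm e}$, we conclude with Eq.~(\ref{frozen}) that
\begin{equation}\label{epsdrift}
\varepsilon\le(3\ln4+4/{\rm e})\,\sigma<6\sigma.
\end{equation}

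Suppose that a Markovian $Q$ is within $\gamma$ of $P$ at the times $t_1$ and $t_2$. By Eqs.~(\ref{occ}) and (\ref{frozen}), $\|m(t_n)-\Pi(t_n)\|\le\gamma+\sigma\ln4$ for $n=1,2$. The matrices $m(t_1)$ and $m(t_2)$ commute, so the commutator of $\Pi(t_1)$ and $\Pi(t_2)$ has norm at most $4(\gamma+\sigma\ln4)$. This commutator equals $\Pi(t_1)-\Pi(t_2)$, whose norm is $\min\{2,\sigma L\}$. Therefore
\begin{equation}\label{low2}
d(t_1,t_2)\ge\min\{1/2,\sigma L/4\}-\sigma\ln4.
\end{equation}

\subsubsection{Partially absorbing membrane}

For small $r>0$ take
\[
A=\begin{pmatrix}r&r\\1-2r&1-r\end{pmatrix}.
\]
In Eq.~(\ref{PhiXi}) this corresponds to constant coefficients, with $\hat\Xi_1=(1-2r)/(1-r)$ and $\hat\Xi_2=1$. Since ${\rm tr}\,A=1$ and $\det A=r^2$, we have $A-A^2=r^2I$ and $\varepsilon\le r^2$. As in Kitaev's example of an almost idempotent channel \cite{kitaev}, it is positivity that prevents a correction of the size of the defect.

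Let $l_j$ be $1$ minus the sum of column $j$ of $M_Q$. Expanding and using Eq.~(\ref{MQ}), we find
\begin{equation}\label{ineq}
(M_Q)_{--}\,l_+-(M_Q)_{-+}\,l_-=\kappa_+(M_Q-I\det M_Q)\ge0,
\end{equation}
because $M_Q-I\det M_Q$ is a positive multiple of $B_0$. For the matrix $A$ the column deficits are $l_-=r$ and $l_+=0$. If $\gamma'=\|M_Q-A\|<r$, Eq.~(\ref{ineq}) gives $(r+\gamma')\gamma'\ge(r-\gamma')^2$. Hence $\|M_Q-A\|\ge r/3$ for every $s>0$.

Now fix $t$ and suppose that $\gamma=\|P_t-Q_t\|\le r$. By Eq.~(\ref{occ}), the eigenvalues $f_1\ge f_2$ of $m(t)$ have sum $1+O(\gamma)$ and product $O(\gamma+r^2)$. Thus $1-f_1$ and $f_2$ are $O(\gamma+r^2)$. The function $f$ is decreasing, with $1-f(z)\sim2z/\sqrt\pi$ at $0$ and $f(z)\sim1/(\sqrt\pi z)$ at infinity. By Eq.~(\ref{eig}), the eigenvalues of $M_Q(1/t)$ are therefore also within $O(\gamma+r^2)$ of $1$ and $0$.

The common spectral projector $(m-f_2I)/(f_1-f_2)$ is bounded, so $M_Q(1/t)=m(t)+O(\gamma+r^2)$. It follows that $r/3\le C(\gamma+r^2)$. Hence there is an absolute constant $r_0>0$ such that for $r\le r_0$, every Markovian membrane and every $t$,
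\begin{equation}\label{low3}
\|P_t-Q_t\|\ge r/C.
\end{equation}

We combine the three examples. Fix a window and $0<\varepsilon_0\le1$. Let $d^*$ be the supremum of $d(t_1,t_2)$ over the admissible propagators of a given class with $\varepsilon\le\varepsilon_0$. Equation (\ref{low1}) with $r=\varepsilon_0/2$ gives $d^*\ge\varepsilon_0/4$ in every class. In classes (b) and (c) take $\sigma=\varepsilon_0/6$, so that $\sigma\ln4\le d^*$. Equation (\ref{low2}) then gives $2d^*\ge\min\{1/2,\varepsilon_0L/24\}$. In class (c), Eq.~(\ref{low3}) with $r=\min\{\sqrt{\varepsilon_0},r_0\}$ gives $d^*\ge\sqrt{\varepsilon_0}/C$. Together with Eq.~(\ref{main}) and $d^*\le2$, this proves the following.

\emph{In each of the three classes, for all $0<\varepsilon_0\le1$ and $L\ge0$,}
\begin{equation}\label{sharp}
C^{-1}\min\{1,F(\varepsilon_0,L)\}\le d^*\le C\min\{1,F(\varepsilon_0,L)\}.
\end{equation}

\section{Final remarks\label{Sec5}}

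Equations (\ref{main}) and (\ref{sharp}) extend the exact criterion of Ref.~\cite{tk} to an optimal error estimate. They also answer, at the level of propagators, whether the BSCK defect measures non-Markovianity.

For a wall, and for a non-absorbing membrane with continuous flux and detailed balance, it does. By Eq.~(\ref{equiv}) the defect and the distance to the nearest Markovian membrane agree up to constant factors. These factors do not depend on the kernels, on the ratio $w_+/w_-$ or on the observation time.

For other membranes the two measures can differ, for two separate reasons. First, without detailed balance the asymmetry of the membrane can drift slowly with $\ln t$. The BSCK equation sees only the rate of this drift, whereas the distance sees its total amount. The membrane (\ref{drift}) has $\varepsilon<6\sigma$ but $d_\infty\ge1/2-\sigma\ln4$, for arbitrarily small $\sigma$. The effect is weak on a practical window, since it adds at most $O(\varepsilon)$ per decade of time. Second, absorption can hide a distance $\sqrt\varepsilon$ behind a defect $\varepsilon$, even at a single time. To guarantee accuracy $\gamma$ for a Markovian model of an absorbing membrane, the defect must in general be of order $\gamma^2$.

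The boundary conditions are often known through their Laplace transforms. Equations (\ref{iso}) and (\ref{laplace}) can then be used directly. They need only $\delta$, which Eq.~(\ref{logistic}) gives from the kernels and their first derivatives on the real axis. They bound the error in the distribution of the particle at an exponentially distributed time.

The results have the following limits. We have not optimized the constant $C$, and $\varepsilon$ is a supremum over all pairs of times. As in Eq.~(\ref{bsck}), the interior of the membrane is not an observed state, so sticky models with an atom at $x=0$ are not among the comparison models. Finally, the bounds concern propagators, which are all that the boundary conditions determine. A non-Markovian process can have a propagator that satisfies the BSCK equation exactly \cite{feller59}, so statements about multi-time correlations require a microscopic model of the membrane.

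\begin{thebibliography}{99}

\bibitem{tk} T. Koszto{\l}owicz, \emph{Boundary conditions at a thin membrane that generate non-Markovian normal diffusion}, arXiv:1910.02410.

\bibitem{kd} T. Koszto{\l}owicz and A. Dutkiewicz, \emph{Boundary conditions at a thin membrane for normal diffusion equation which generate subdiffusion}, arXiv:2101.06287.

\bibitem{feller} W. Feller, Ann. Math. \textbf{55}, 468 (1952).

\bibitem{im} K. It\^o and H. P. McKean, Illinois J. Math. \textbf{7}, 181 (1963).

\bibitem{hs} J. M. Harrison and L. A. Shepp, Ann. Probab. \textbf{9}, 309 (1981).

\bibitem{lejay} A. Lejay, Ann. Appl. Probab. \textbf{26}, 1727 (2016).

\bibitem{br} A. Bobrowski and E. Ratajczyk, \emph{Approximation of skew Brownian motion by snapping-out Brownian motions}, arXiv:2405.05366.

\bibitem{efm} D. Erhard, T. Franco, and W. Muricy, \emph{The most general Brownian motion on the line and on two closed half-lines}, arXiv:2512.18874.

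\bibitem{greb} D. S. Grebenkov, Phys. Rev. Lett. \textbf{125}, 078102 (2020).

\bibitem{bress} P. C. Bressloff, Proc. R. Soc. A \textbf{478}, 20220615 (2022).

\bibitem{wolf} M. M. Wolf, J. Eisert, T. S. Cubitt, and J. I. Cirac, Phys. Rev. Lett. \textbf{101}, 150402 (2008).

\bibitem{rhp} \'A. Rivas, S. F. Huelga, and M. B. Plenio, Rep. Prog. Phys. \textbf{77}, 094001 (2014).

\bibitem{hyers} D. H. Hyers, Proc. Natl. Acad. Sci. USA \textbf{27}, 222 (1941).

\bibitem{prv} D. Popa, I. Ra\c{s}a, and A. Viorel, Appl. Math. Lett. \textbf{85}, 64 (2018).

\bibitem{bdop} L. Backes, D. Dragi\v{c}evi\'c, M. Onitsuka, and M. Pituk, J. Dyn. Differ. Equ. \textbf{36}, 3535 (2024).

\bibitem{kitaev} A. Kitaev, \emph{Almost-idempotent quantum channels and approximate $C^*$-algebras}, arXiv:2405.02434.

\bibitem{llr} H.-E. Li, L. Lin, and M. Ragone, \emph{Quantum Markov state models for metastable dynamics}, arXiv:2609.40214.

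\bibitem{em} P. \'Etor\'e and M. Martinez, \emph{On the existence of a time inhomogeneous skew Brownian motion and some related laws}, arXiv:1107.2282.

\bibitem{feller59} W. Feller, Ann. Math. Statist. \textbf{30}, 1252 (1959).

\end{thebibliography}

\end{document}
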